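\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\llbracket{[\hspace{-.10em} [ }
\def\rrbracket{ ] \hspace{-.10em}]}
\def\noi{\noindent}
\def\t{{\mathcal T}}
\def\z{{\mathcal Z}}
\def\oo{{\mathcal O}}
\def\bb{{\mathcal B}}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\bm{{\bf m}}
\def\la{\longrightarrow}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\dd{\mathrm{d}}
\def\rem{\noindent{\bf Remark. }}

\title{Counting the branches of the Brownian cactus:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

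\begin{abstract}
Remove from the Brownian map the open ball of radius $h$ around the root, and count the
remaining components that reach distance $h+\ve$. Le Gall proved that $\ve^3$ times this number
converges in probability to a multiple of the density at $h$ of the distance profile. We give a
short proof, which yields almost sure convergence. The joint Laplace transform of the number of
components and of the local time is read off from the equation $u''=4u^2$, by matching two
derivatives at one point. A single Gaussian increment then carries the result over to the
Brownian map of unit volume. The companion theorem on upcrossings of super-Brownian motion also
follows.
\end{abstract}

\section{Introduction}

The subject of this note is a theorem of Le Gall \cite{Cactus2} on the way in which the
Brownian map falls apart when a ball is removed from it. Let $(\bm_\infty,D)$ be the Brownian
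map \cite{Uniq,Mie}, with its volume measure $\lambda$ of total mass $1$ and its distinguished
point $\rho$. We write $B_h(\rho)=\{x:D(\rho,x)<h\}$. The image of $\lambda$ under
$x\mapsto D(\rho,x)$, called the profile of distances, has a continuous density
$(\mathbf L^h)_{h\geq0}$. Throughout, $c_1$ is the positive number such that
\begin{equation}\label{c1}
\int_0^\infty\frac{\dd u}{\sqrt{\frac83u^3+c_1^2}}=1.
\end{equation}

\begin{theorem}\label{map}
Fix $h>0$. Among the connected components of $B_h(\rho)^c$, let $\mathbf N_{h,\ve}$ count those
that meet $B_{h+\ve}(\rho)^c$. Almost surely,
$$\lim_{\ve\downarrow0}\ve^3\,\mathbf N_{h,\ve}=\frac{c_1}{2}\,\mathbf L^h.$$
\end{theorem}

With convergence in probability, this is Theorem 1 of \cite{Cactus2}. In the language of
\cite{CLM}, $\mathbf N_{h,\ve}$ is the number of branches of the Brownian cactus that cross
height $h$ and go on to height $h+\ve$.

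The second theorem of \cite{Cactus2} concerns super-Brownian motion. Let $\mathbf Y$ be a
historical super-Brownian motion on $\R$, with branching mechanism $2u^2$, started from a
positive multiple of $\delta_0$. Thus $\mathbf Y_t$ is a measure on $C([0,t],\R)$. Let
$\mathbf X_t$ be its image under $f\mapsto f(t)$, and let $(\mathrm L^y)_{y\in\R}$ be the
continuous density of $\int_0^\infty\dd t\,\mathbf X_t$ (see \cite{Su}). Call $r$ an upcrossing
time of $\mathbf Y$ from $h$ to $h+\ve$ if there are $r<r'\leq t$ and a path $f$ in the support
of $\mathbf Y_t$ with $f(r)=h$, $f(r')=h+\ve$ and $f>h$ on $(r,r']$.

\begin{theorem}\label{SBM}
Fix $h\neq0$, and let $\mathscr N_{h,\ve}$ count the upcrossing times of $\mathbf Y$ from $h$ to
$h+\ve$. Almost surely, $\ve^3\mathscr N_{h,\ve}\to\frac{c_1}{2}\mathrm L^h$ as
$\ve\downarrow0$.
\end{theorem}

As in \cite{Cactus2}, both theorems come from a statement under the excursion measure of the
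Brownian snake (Theorem \ref{snake}). The original proof of that statement iterates the special
Markov property along three infinite sequences of crossings. One sequence gives the mean number
of upcrossings, one splits the count into independent terms, and one compares the number of
terms with the local time. Two further conditioning arguments lead to the Brownian map.

Here the special Markov property is never iterated. We regard the joint Laplace transform of
the count and of the local time as a function of the starting point of the snake. Away from the
level $h$, it is expressed through solutions of $u''=4u^2$. At the level $h$, the count creates
no jump of the derivative, because the snake rarely has two excursions out of a small interval
that both reach $h+\ve$. This gives one scalar equation, which is easily solved as $\ve\to0$.
For the Brownian map, the relevant level is measured from the minimal label. We show that this
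random level avoids the Lebesgue null set of levels where the convergence fails.

Several ingredients have appeared before. The reduction to the labelled tree, and the solution
of $u''=4u^2$ that blows up at $h+\ve$ and produces $c_1$, are in \cite{Cactus2}. For the local
time alone, the Laplace transform is known to solve this equation with a Dirac source
\cite{MP}, and it is computed in \cite{LGR2}; this is the case $z=1$ of
Proposition~\ref{Laplace}. A different approach to the components above a level is the
excursion theory of Abraham and Le Gall \cite{ALG}. With its help, Le Gall and Riera
\cite{LGR1} proved an almost everywhere analog of Theorem \ref{snake}, in which components are
counted according to their boundary size. For the Brownian map of random volume, that theory is
applied to levels measured from the minimum in \cite{Disks}. We use no result from these six
papers.

Section \ref{prelim} lists the standard facts on which we rely. Section \ref{upc} defines the
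counts and states Theorem \ref{snake}. Two lemmas are proved in Section \ref{lemmas}, and they
give Theorems \ref{snake} and \ref{SBM} in Section \ref{proofs}. Section \ref{condi} deals with
the snake of unit duration, and Section \ref{appli} with Theorem \ref{map}. A reader interested
only in Theorem \ref{map} can skip Lemma \ref{vertices} and the proof of Theorem \ref{SBM}.

\section{Preliminaries about the Brownian snake}\label{prelim}

Unless another source is given, the facts below can be found in \cite[Chapters IV--VI]{Zurich}.

\medskip
\noi{\bf The labelled tree.}
Under the excursion measure $\N_x$ of the Brownian snake $(W_s)$, the lifetime process
$(\zeta_s)_{0\leq s\leq\sigma}$ follows It\^o's measure, normalized by
$\N_x(\sup\zeta>r)=1/(2r)$. It codes a compact $\R$-tree $\t$, with projection
$p:[0,\sigma]\to\t$ and root $o=p(0)$. The vertex $p(s)$ has height $\zeta_s$. The measure
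$\mathrm{vol}$ on $\t$ is the image of Lebesgue measure under $p$, and
$\llbracket a,b\rrbracket$ is the segment between $a$ and $b$. The label of $p(s)$ is the tip of
the path $W_s$, denoted by $\Gamma_{p(s)}=\wh W_s$, and $W_s$ lists the labels along
$\llbracket o,p(s)\rrbracket$. Given $\zeta$, the continuous process $\Gamma$ is Brownian motion
indexed by $\t$: we have $\Gamma_o=x$, and the increments are centered jointly Gaussian
variables, whose variances are the lengths of the corresponding segments. Increments along
non-overlapping segments are independent. For $y\neq x$,
\begin{equation}\label{hit}
\N_x(\hbox{some label equals }y)=\frac{3}{2(x-y)^2}.
\end{equation}
The image $\oo$ of $\mathrm{vol}$ under $\Gamma$ has a.e.\ a continuous density
$(L^y)_{y\in\R}$, by \cite[Theorem 2.1]{BMJ} and scaling.

If $t<\zeta_s$, the restriction of $W_s$ to $[0,t]$ is also an initial piece of $W_q$ for some
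rational $q$. Two familiar properties of Brownian motion therefore hold $\N_x$-a.e.\ for all
paths $W_s$ at once, for any fixed $h$:
\begin{enumerate}
\item[(P1)] if $\zeta_s>0$, then $W_s$ takes values smaller than $x$ at arbitrarily small times;
\item[(P2)] $W_s$ has no local minimum equal to $h$ in $(0,\zeta_s)$.
\end{enumerate}

\noi{\bf Exit from an interval.}
Let $J$ be a bounded open interval containing $x$. The \emph{trunk} is the set of vertices all
of whose strict ancestors have labels in $J$. It is a subtree that contains $o$, and its labels
lie in $\overline J$. The rest of $\t$ consists of labelled subtrees $\omega_i$, $i\in I$, each
attached by its root to a vertex of the trunk with label in $\partial J$. Let $\mathcal E^J$ be
the $\sigma$-field generated by the snake restricted to the trunk. The occupation measure
$\oo^J$ of the trunk and the exit measure $\z^J$, a finite measure on $\partial J$, are
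$\mathcal E^J$-measurable. The \emph{special Markov property} \cite[Theorem 2.4]{LG95} says
that, given $\mathcal E^J$, the $\omega_i$ are the atoms of a Poisson measure with intensity
$\int\z^J(\dd y)\,\N_y$.

For finite $g\geq0$ on $\partial J$,
\begin{equation}\label{ode}
u(x)=\N_x\big(1-e^{-\langle\z^J,g\rangle}\big)\quad\hbox{solves}\quad u''=4u^2\ \hbox{ in }J.
\end{equation}
Let $\xi$ be a Brownian motion, $\tau$ its exit time from $J$, and
$Gf(x)=E_x\int_0^\tau f(\xi_t)\,\dd t$. For $f,g\geq 0$, the first two moments are
\begin{align}
\N_x\big(\langle\z^J,g\rangle\big)&=E_x[g(\xi_\tau)],&
\N_x\big(\langle\z^J,1\rangle^2\big)&=4\,G1(x),\label{momZ}\\
\N_x\big(\langle\oo^J,f\rangle\big)&=Gf(x),&
\N_x\big(\langle\oo^J,f\rangle^2\big)&=4\,G\big((Gf)^2\big)(x).\label{momO}
\end{align}
If $J$ has length $2\delta$, then $G1\leq\delta^2$ and the kernel of $G$ is at most $\delta$.

\medskip
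\noi{\bf Local time of the trunk.}
Take $J=(-\delta,\delta)$. Only finitely many $\omega_i$ have a label in $[-\delta/2,\delta/2]$.
Hence $\oo^J$ has a continuous density near $0$. Its value $\Lambda_\delta$ at $0$ is
$\mathcal E^J$-measurable, and
\begin{equation}\label{LT}
L^0=\Lambda_\delta+\sum_{i\in I}L^0(\omega_i),\qquad
\N_x(\Lambda_\delta)=\delta-|x|,\qquad \N_x(\Lambda_\delta^2)\leq4\delta^4.
\end{equation}
To get the last two formulas, apply \eqref{momO} to $f_r=(2r)^{-1}\mathbf 1_{[-r,r]}$, and let
$r\to0$. We have $Gf_r\leq\delta$ and $Gf_r(x)\to\delta-|x|$, so the inequality follows from
Fatou's lemma. For the first moment, fix $\eta>0$. The event that some label lies outside
$(x-\eta,x+\eta)$ has finite measure, and on this event the $L^2$ bound allows us to pass to the
limit. Its complement contributes at most $\eta$, for every $r$ and in the limit, by
\eqref{momO} for the interval $(x-\eta,x+\eta)$. Now let $\eta\to0$.

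\section{Clusters and upcrossings}\label{upc}

\begin{definition}
An $(h,\ve)$-cluster is a connected component of $\{a\in\t:\Gamma_a\geq h\}$ in which some label
is at least $h+\ve$. We write $K_{h,\ve}$ for the number of $(h,\ve)$-clusters, and $N_{h,\ve}$
for the number of those that do not contain the root.
\end{definition}

Two vertices $a,b$ lie in the same component if and only if $\Gamma\geq h$ on
$\llbracket a,b\rrbracket$. Thus $K_{h,\ve}$ is the largest number of vertices with labels at
least $h+\ve$ such that any two of them are separated by a label smaller than $h$. This shows
that $K_{h,\ve}$ is a measurable function of $h$ and of the snake, and that it is finite, by
the uniform continuity of $\Gamma$. Both counts are nonincreasing in $\ve$, and they differ by
at most one.

Following \cite{Cactus2}, call $a$ an \emph{$(h,\ve)$-upcrossing vertex} if $\Gamma_a=h$ and $a$
has a descendant $b$ such that $\Gamma_b=h+\ve$ and $\Gamma>h$ on
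$\llbracket a,b\rrbracket\setminus\{a\}$.

\begin{lemma}\label{vertices}
Fix $x$ and $h$. Then $\N_x$-a.e., for every $\ve>0$, there are exactly $N_{h,\ve}$
$(h,\ve)$-upcrossing vertices.
\end{lemma}

\begin{proof}
An upcrossing vertex is not the root by (P1), and it is the vertex of smallest height in its
cluster by (P2). Conversely, in a cluster that does not contain the root, the vertex $a$ of
smallest height has label $h$ by continuity. The cluster contains a descendant $b$ of $a$ with
label $h+\ve$, and (P2) forbids the label $h$ in the interior of $\llbracket a,b\rrbracket$.
\end{proof}

The next result therefore contains the main technical theorem of \cite{Cactus2}, which is the
case $x=0$, $h\neq0$, with convergence in probability given that level $h$ is hit.

\begin{theorem}\label{snake}
For all $x,h\in\R$,
$$\lim_{\ve\downarrow0}\ve^3N_{h,\ve}=\lim_{\ve\downarrow0}\ve^3K_{h,\ve}=\frac{c_1}{2}\,L^h,
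\qquad\N_x\hbox{-a.e.}$$
\end{theorem}

\section{Two lemmas}\label{lemmas}

By translation, it is enough to treat $h=0$. In this section we fix $\ve>0$, $z\in(0,1]$ and
$\mu\geq0$, and we write $K,N,L$ for $K_{0,\ve},N_{0,\ve},L^0$. Let $A$ be the event that the
root belongs to a $(0,\ve)$-cluster, so that $K=N+\mathbf 1_A$. Set
$$V(x)=\N_x\big(1-z^Ke^{-\mu L}\big),\qquad v(x)=\N_x\big(1-z^Ne^{-\mu L}\big),\qquad
w(x)=\N_x\big(1-\mathbf 1_{A^c}\,z^Ne^{-\mu L}\big).$$
Comparing the integrands on $A$ and on $A^c$, we get
\begin{equation}\label{mix}
V=z\,v+(1-z)\,w,\qquad v(x)\leq V(x)\leq w(x)\leq v(x)+\N_x(A).
\end{equation}
The first lemma describes $V$ at the level $0$, and the second one describes $v$ and $w$ away
from this level.

\begin{lemma}\label{match}
The function $U(x)=V(x)+\mu|x|$ is finite near $0$ and differentiable at $0$.
\end{lemma}

\begin{proof}
If all labels lie in $(-\ve,\ve)$, then $K=0$ and $L=\Lambda_\ve$. So \eqref{hit} and
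\eqref{LT} give $V\leq12\,\ve^{-2}+\mu\ve$ on $[-\ve/2,\ve/2]$.

Let $|x|<\delta\leq\ve/2$, and decompose the tree at the exit from $J=(-\delta,\delta)$. In this
proof, the constants in $O(\cdot)$ depend only on $\ve$ and $\mu$. Let $R$ be the number of
subtrees $\omega_i$ that reach the label $\ve$. Given $\mathcal E^J$, it is a Poisson variable
whose mean is at most $6\ve^{-2}\langle\z^J,1\rangle$. Hence, by \eqref{momZ},
$$\N_x(R\geq2)\leq18\,\ve^{-4}\,\N_x\big(\langle\z^J,1\rangle^2\big)=O(\delta^2).$$
If $R\leq1$, all vertices with label at least $\ve$ lie in the same subtree, and so do the
segments between them. In that case $K=\sum_iK(\omega_i)$. By \eqref{LT} and the special Markov
property, it follows that
$$V(x)=\N_x\big(1-e^{-Y}\big)+O(\delta^2),\qquad\hbox{where }
Y=\mu\Lambda_\delta+\langle\z^J,V\rangle.$$
Now $|1-e^{-Y}-Y|\leq Y^2/2$, while \eqref{momZ} and \eqref{LT} give
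$$\N_x(Y)=\mu(\delta-|x|)+E_x[V(\xi_\tau)],\qquad\N_x(Y^2)=O(\delta^2).$$
Therefore $U(x)=E_x[U(\xi_\tau)]+O(\delta^2)$. In other words, on $[-\delta,\delta]$, the
function $U$ is uniformly within $O(\delta^2)$ of the affine function that agrees with it at
$\pm\delta$.

Consequently, the oscillation of $(U(x)-U(0))/x$ over $\{\delta/2\leq|x|\leq\delta\}$ is
$O(\delta)$. Summing this bound over $\delta,\delta/2,\delta/4,\ldots$, we see that its
oscillation over $\{0<|x|\leq\delta\}$ is also $O(\delta)$. So it has a limit as $x\to0$.
\end{proof}

\begin{lemma}\label{away}
The equation $u''=4u^2$ is satisfied by $v$ on $\R\setminus\{0\}$, and by $w$ on $(0,\ve)$.
Moreover $V=v$ on $(-\infty,0)$, and
$$v(0-)=v(0+)=w(0+)=V(0),\qquad v(\pm\infty)=0,\qquad w(\ve-)=\infty.$$
\end{lemma}

\begin{proof}
If no label equals $0$, then $N=L=0$. Thus $v(x)\leq3/(2x^2)$ by \eqref{hit}. For $0<x<\ve$,
the same formula gives
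$$\frac{3}{2(\ve-x)^2}-\frac{3}{2x^2}\leq\N_x(A)\leq\frac{3}{2(\ve-x)^2}.$$
Hence $w$ is finite on $(0,\ve)$, and $w(x)\geq\N_x(A)\to\infty$ as $x\uparrow\ve$.

Decompose the tree at the exit from an interval $J\ni x$ such that $0\notin\overline J$. The
trunk is either disjoint from $\{\Gamma\geq0\}$ or contained in the component of the root. In
both cases, the clusters of $\t$ that avoid its root are exactly the clusters of the $\omega_i$
that avoid their roots. So $N=\sum_iN(\omega_i)$. We also have $L=\sum_iL(\omega_i)$, since only
finitely many $\omega_i$ have labels near $0$. The special Markov property gives
$v(x)=\N_x(1-e^{-\langle\z^J,v\rangle})$, and \eqref{ode} applies. When
$\overline J\subset(0,\ve)$, we have in addition
$\mathbf 1_{A^c}=\prod_i\mathbf 1_{A^c}(\omega_i)$, and the same argument applies to $w$.

It remains to find the limits at $0$. Since $V$ is continuous at $0$ by Lemma \ref{match}, and
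since $\N_x(A)=0$ for $x<0$, it suffices by \eqref{mix} to check that $\N_x(A)\to0$ as
$x\downarrow0$. For $0<x<\ve/2$, translation gives
$$\N_x(A)\leq\N_0\big(\exists s:\ \wh W_s\geq\ve/2\hbox{ and }\min W_s\geq-x\big).$$
The events on the right have finite measure and decrease as $x\downarrow0$. By compactness,
their intersection is the same event with $x=0$, which is negligible by (P1).
\end{proof}

\section{Proofs of Theorem \ref{snake} and Theorem \ref{SBM}}\label{proofs}

We keep the notation of Section \ref{lemmas}, and we set $\kappa=\sqrt{8/3}$, $\alpha=V(0)$ and
$\beta=w'(0+)$. This derivative exists because $w''=4w^2$ is bounded near $0$.

\begin{proposition}\label{Laplace}
For every $x\in\R$,
\begin{equation}\label{formv}
\N_x\big(1-z^Ne^{-\mu L}\big)=\frac{\alpha}{\big(1+|x|\sqrt{2\alpha/3}\big)^{2}},
\end{equation}
and
\begin{equation}\label{flux}
(1+z)\,\kappa\,\alpha^{3/2}=(1-z)\,\beta+2\mu.
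\end{equation}
If $z=e^{-\theta\ve^3}$, and if $\theta,\mu\geq0$ are fixed, then as $\ve\downarrow0$,
\begin{equation}\label{asymp}
\kappa\,\alpha^{3/2}=\frac{c_1}{2}\,\theta+\mu+O(\ve^2).
\end{equation}
\end{proposition}

\begin{proof}
On each half-line, both sides of \eqref{formv} are nonnegative solutions of $u''=4u^2$, with
limits $\alpha$ at $0$ and $0$ at infinity. The difference of two nonnegative solutions cannot
have a positive maximum, so the two sides agree. They also agree at $x=0$, since $\N_0(A)=0$ by
(P1). From \eqref{formv} and \eqref{mix}, we get
$$V'(0-)=\kappa\alpha^{3/2},\qquad V'(0+)=-z\,\kappa\alpha^{3/2}+(1-z)\beta.$$
Lemma \ref{match} says that $V'(0-)-V'(0+)=2\mu$, which is \eqref{flux}.

To estimate $\beta$, we use $(w')^2=\beta^2+\frac83(w^3-\alpha^3)$. If $\beta>0$, the convex
function $w$ increases from $\alpha$ to $\infty$ on $(0,\ve)$, so that
$$\ve=\int_\alpha^\infty\frac{\dd y}{\sqrt{\beta^2+\frac83(y^3-\alpha^3)}}.$$
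A change of variables in \eqref{c1} gives
$\int_0^\infty(\beta^2+\frac83y^3)^{-1/2}\dd y=(c_1/\beta)^{1/3}$. Since
$(y-\alpha)^3\leq y^3-\alpha^3\leq y^3$ for $y\geq\alpha$, we obtain
\begin{equation}\label{sandwich}
\ve\leq(c_1/\beta)^{1/3}\leq\ve+\alpha/\beta\qquad\hbox{whenever }\beta>0.
\end{equation}
In particular $\beta\leq c_1\ve^{-3}$, whatever the sign of $\beta$. As $1-z\leq\theta\ve^3$,
equation \eqref{flux} then shows that $\alpha$ stays bounded.

Next, let $x_0\in(0,\ve)$ be the first point where $w=\alpha+1$. We have $w''\leq4(\alpha+1)^2$
on $(0,x_0)$, so $1\leq\beta x_0+2(\alpha+1)^2\ve^2$. Hence $\beta\geq1/(2\ve)$ for small $\ve$.
Inserting this in \eqref{sandwich} gives $(c_1/\beta)^{1/3}=O(\ve)$, that is,
$1/\beta=O(\ve^3)$. Using \eqref{sandwich} once more, we get
$$\beta=c_1\,\ve^{-3}\big(1+O(\ve^2)\big),$$
and \eqref{asymp} follows from \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{snake}]
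Take $h=0$, and put $X_\ve=\ve^3N_{0,\ve}$ and $X=\frac{c_1}{2}L^0$. We have
$$\big(e^{-X_\ve}-e^{-X}\big)^2
=2\big(1-e^{-X_\ve-X}\big)-\big(1-e^{-2X_\ve}\big)-\big(1-e^{-2X}\big).$$
The integrals of the three brackets on the right are given by \eqref{formv}, with
$(\theta,\mu)$ equal to $(1,c_1/2)$, $(2,0)$ and $(0,c_1)$ respectively. In all three cases,
\eqref{asymp} gives $\alpha=(c_1/\kappa)^{2/3}+O(\ve^2)$. The main terms cancel, and so
$$\N_x\Big(\big(e^{-X_\ve}-e^{-X}\big)^2\Big)=O(\ve^2).$$
This is summable along $\ve=1/n$, whence $X_{1/n}\to X$, $\N_x$-a.e. The monotonicity of
$N_{0,\ve}$ in $\ve$ gives the full limit, and $0\leq K_{0,\ve}-N_{0,\ve}\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SBM}]
By \cite[Chapter IV]{Zurich}, we may take, for $t>0$,
$$\mathbf Y_t=\sum_j\int\dd_s\ell^t_s(\omega^j)\,\delta_{W_s(\omega^j)},$$
where the $\omega^j$ are the atoms of a Poisson measure whose intensity is a multiple of $\N_0$,
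and $\ell^t$ is the local time of $\zeta$ at height $t$. Then
$\int_0^\infty\dd t\,\mathbf X_t=\sum_j\oo(\omega^j)$. Only finitely many $\omega^j$ have a label
within $|h|/2$ of $h$. Theorem \ref{snake} thus shows that $S_\ve=\sum_jN_{h,\ve}(\omega^j)$
satisfies $\ve^3S_\ve\to\frac{c_1}{2}\mathrm L^h$ a.s. So it is enough to prove that, a.s.,
\begin{equation}\label{SBMsand}
S_{\ve'}\leq\mathscr N_{h,\ve}\leq S_\ve\qquad\hbox{for all }0<\ve<\ve',
\end{equation}
and to take $\ve'=\ve+\ve^2$.

Almost surely, for every $t>0$, the measure $\dd\ell^t$ is carried by $\{\zeta=t\}$, and it
charges every interval on which $\zeta$ takes values on both sides of $t$ (Brownian local times
are positive in the interior of the range \cite{Ray}). By the first property, every path in the
support of $\mathbf Y_t$ lists the labels on the ancestral line of a vertex of height $t$.
Hence every upcrossing time is the height of an $(h,\ve)$-upcrossing vertex, and Lemma
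\ref{vertices} gives the upper bound in \eqref{SBMsand}.

If a vertex of height $t$ has strict descendants, the second property applies to every
neighborhood of the first time at which this vertex is visited. Its ancestral path therefore
belongs to the support of $\mathbf Y_t$. An upcrossing from $h$ to $h+\ve'$ passes through such
a vertex with label $h+\ve$. So the height of every $(h,\ve')$-upcrossing vertex is an
upcrossing time of $\mathbf Y$ from $h$ to $h+\ve$.

For the lower bound, it remains to exclude that two distinct upcrossing vertices have the same
height $r$. In that case, we could find paths $W_q(\omega^j)$ and $W_{q'}(\omega^{j'})$, with
$q,q'$ rational, that both visit $h$ for the last time at time $r$, and whose ancestral lines
separate strictly before $r$. Given the lifetime processes and the first path, $r$ is known and
the value of the second path at time $r$ is a nondegenerate Gaussian variable. So this event has
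probability zero for each of the countably many choices of $(j,q,j',q')$.
\end{proof}

\section{The snake of unit duration}\label{condi}

Let $\N_0^{(t)}=\N_0(\cdot\mid\sigma=t)$. This measure is obtained from $\N_0^{(1)}$ by
multiplying volumes by $t$, lengths by $t^{1/2}$ and labels by $t^{1/4}$. Set $W_*=\min\Gamma$.
Under $\N^{(1)}_0$, the function $\wh W$ attains its minimum at a single time
\cite[Proposition 2.5]{LGW}. The corresponding vertex $a_*$ is visited only once by $p$, so it
is not the root and has no strict descendant.

\begin{proposition}\label{unit}
For every $h>0$, we have $\ve^3K_{W_*+h,\ve}\to\frac{c_1}{2}L^{W_*+h}$ as $\ve\downarrow0$,
$\N_0^{(1)}$-a.s.
\end{proposition}

\begin{proof}
For a closed subtree $\mathcal S$ of $\t$, let $\bb(\mathcal S)$ be the set of levels $y$ for
which
$$n^{-3}K_{y,1/n}(\mathcal S)
-\frac{c_1}{2}\,n\,\mathrm{vol}\{a\in\mathcal S:y\leq\Gamma_a\leq y+1/n\}$$
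does not tend to $0$ as $n\to\infty$. By monotonicity, $y\notin\bb(\t)$ if and only if
$\ve^3K_{y,\ve}\to\frac{c_1}{2}L^y$. Theorem \ref{snake} and Fubini's theorem show that
$\bb(\t)$ is Lebesgue null, $\N_0$-a.e. This property is invariant under scaling, so it also
holds $\N_0^{(1)}$-a.s. We have to prove that $W_*+h\notin\bb(\t)$ a.s. From now on we
condition on $\zeta$, so that the tree is fixed and only the labels are random.

For a vertex $b$, let $\t_b$ consist of $b$ and its descendants, let
$\mathcal S_b=(\t\setminus\t_b)\cup\{b\}$, and let $m_b$ and $M_b$ be the smallest and the
largest label on $\t_b$. Let $\bb_b$ be the union of the sets $\bb(\mathcal S_b)\cap(q,\infty)$
over those rationals $q$ for which this set is Lebesgue null. Then $\bb_b$ is a null set, and it
depends only on the labels on $\mathcal S_b$. For $y>M_b$, the set $\{\Gamma\geq y\}$ is
contained in $\mathcal S_b$, so $\bb(\mathcal S_b)$ and $\bb(\t)$ coincide on $(M_b,\infty)$.
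Hence, a.s.,
\begin{equation}\label{bad}
\bb(\t)\cap(M_b,\infty)\subset\bb_b.
\end{equation}
Let $c$ be a strict descendant of $b$, and write
$$m_c=\Gamma_b+(\Gamma_c-\Gamma_b)+(m_c-\Gamma_c).$$
The middle term is a nondegenerate Gaussian variable. It is independent of the pair formed by
the labels on $\mathcal S_b$ and the last term. Since $\bb_b$ is null, it follows that, a.s.,
\begin{equation}\label{avoid}
m_c+h\notin\bb_b.
\end{equation}

The vertices of rational height that have strict descendants form a countable set $Q$, because
each of them is an ancestor of $p(q)$ for some rational $q$. Almost surely, \eqref{bad} and
\eqref{avoid} hold for all such pairs $b,c$ in $Q$. As $b$ approaches $a_*$ along its ancestral
line, the compact sets $\t_b$ decrease to $\{a_*\}$, and so $M_b\to W_*$. We can thus choose an
ancestor $b\in Q$ of $a_*$ with $M_b<W_*+h$, and then $c\in Q$ strictly between $b$ and $a_*$.
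For this choice $m_c=W_*$, and \eqref{bad} and \eqref{avoid} give $W_*+h\notin\bb(\t)$.
\end{proof}

\section{Application to the Brownian map}\label{appli}

We work under $\N_0^{(1)}$. View $[0,1]$ as a circle, and for $s,s'\in[0,1]$ let $m(s,s')$ be
the larger of the minima of $\wh W$ over the two arcs that join $s$ and $s'$. Let $D$ be the
largest pseudo-metric on $\t$ such that $D(p(s),p(s'))\leq\wh W_s+\wh W_{s'}-2m(s,s')$ for all
$s,s'$. The Brownian map is the associated metric quotient $\Pi:\t\to\bm_\infty$, with
$\rho=\Pi(a_*)$ and with $\lambda$ the image of $\mathrm{vol}$. (In \cite{Cactus2}, the tree is
first re-rooted at $a_*$ and $W_*$ is subtracted from the labels, which yields the same pointed
space.) We use the following basic properties \cite[Section 2.5 and Corollary 3.2]{Geo}: the map
$\Pi$ is continuous, and for all $a,b\in\t$,
\begin{equation}\label{dist}
D(\rho,\Pi(a))=\Gamma_a-W_*,\qquad
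D(\Pi(a),\Pi(b))\geq\Gamma_a+\Gamma_b-2\min_{\llbracket a,b\rrbracket}\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{map}]
By the first part of \eqref{dist}, we have $\mathbf L^h=L^{W_*+h}$, and the set
$F=\Pi^{-1}(B_h(\rho)^c)$ is equal to $\{\Gamma\geq W_*+h\}$. Let $C$ be a connected component
of $B_h(\rho)^c$. We claim that the compact set $\Pi^{-1}(C)$ is connected.

If not, it is the disjoint union of two nonempty compact sets $F_1$ and $F_2$. Their images are
closed and cover the connected set $C$, so $\Pi(a_1)=\Pi(a_2)$ for some $a_1\in F_1$ and
$a_2\in F_2$. The second part of \eqref{dist} forces $\llbracket a_1,a_2\rrbracket\subset F$.
The image of this segment is a connected subset of $B_h(\rho)^c$ that meets $C$, so it lies in
$C$. The segment is therefore contained in $F_1\cup F_2$ and meets both sets, which is
impossible.

Since $\Pi$ is continuous and onto, the claim shows that $C\mapsto\Pi^{-1}(C)$ is a bijection
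between the components of $B_h(\rho)^c$ and those of $F$. Moreover $C$ meets
$B_{h+\ve}(\rho)^c$ if and only if $\Pi^{-1}(C)$ carries a label at least $W_*+h+\ve$. Thus
$\mathbf N_{h,\ve}=K_{W_*+h,\ve}$ for every $\ve>0$, and the theorem follows from Proposition
\ref{unit}.
\end{proof}

\end{document}
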